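\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\sgn}{sgn}

\title{A Sharp Threshold for Detecting Selection from the Site Frequency Spectrum of a Single Tumor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a multi-type birth-death process in which driver mutations lead through types with net growth rates $0<\lambda_0<\dots<\lambda_m$ and every cell acquires neutral passenger mutations. We determine what one realization of the full, unlabeled site frequency spectrum (SFS) reveals about the model. In the large-time limit, the number of mutations above frequency $f$ is almost surely the neutral term $\theta/f$ plus explicit random multiples of $f^{-\lambda_i/\lambda_m}$, up to an error $o(f^{-1/2-\varepsilon})$. Our main result concerns frequencies measured with multiplicative noise, which may have arbitrarily small variance. The laws of the SFS under any two models are then either mutually absolutely continuous or mutually singular, and we give a complete invariant that decides which. In particular, if the drivers act by raising the birth rate, a single tumor can be told apart from a neutral one with certainty if and only if $\lambda_m\le 2\lambda_{m-1}$. Under stronger selection no consistent test exists. When $\lambda_m<2\lambda_{m-1}$, we give a closed-form consistent estimator of $\lambda_{m-1}/\lambda_m$ that needs no labels and no other parameter. For two types, its rate has the optimal exponent.
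\end{abstract}

\noindent{\small\textbf{\textit{Keywords---}} Site Frequency Spectrum, Multi-type Branching Process, Absolute Continuity, Cancer Evolution}

\noindent{\small\textbf{\textit{MSC2020---}} Primary: 60J80. Secondary: 60G30, 62M02, 92D10}

\section{Introduction}

A growing tumor records its history in its mutations. A few of them, the drivers, raise the growth rate of the cells that carry them. The rest are passengers, which spread with the lineages on which they arise. Bulk sequencing measures the frequencies of all these mutations, and their histogram is the site frequency spectrum (SFS). The SFS does not say which mutations are drivers, and each patient provides only one realization of the evolutionary process.

Under neutral exponential growth, about $\theta/f$ mutations have frequency above $f$, for a constant $\theta$ \cite{durrett2013,gunnarsson2021,gunnarsson2025,schweinsberg2025}. Williams et al.\ \cite{williams2016} found this law in many tumors and proposed it as a test of neutrality. Whether the SFS can really separate neutral growth from selection has been disputed ever since \cite{tarabichi2018,mcdonald2018,bozic2019,tung}.

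In this work, we answer that question for the birth-death model with finitely many driver types, in the regime where the fittest type has taken over. We expand the full SFS into power laws and classify its possible laws under noisy observation. One spectrum determines $\theta$. Barring an explicit cancellation, it also determines the relative growth rate of each type that grows at least half as fast as the fittest, and the sign of that type's contribution. It determines nothing else.

Our starting point is the paper of Ahmed, Foo, Gunnarsson and Leder \cite{ahmed2026}. For two types, they prove strong laws for the SFS of the drivers, including a power law with exponent $\lambda_0/\lambda_1$. They also construct a consistent estimator of the fitness increase, for which Ahmed, Foo and Leder \cite{ahmedclt} prove a central limit theorem. That estimator requires the drivers to be identified and the other parameters to be known. Passengers, sequential drivers and the SFS of the whole tumor are left open in \cite{ahmed2026}.

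The closest work on detection is that of Tung and Durrett \cite{tung}. They found the power law $f^{-\lambda_0/\lambda_1}$ for the expected SFS in a semi-deterministic two-type model, and argued that it distinguishes this model from neutral growth. Passengers under selection are also studied in \cite{durrett2013,dinh2020,cheek2020}, and Cheek and Antal \cite{cheek2020} suggest that selection may be invisible in frequency data. Terhorst and Song \cite{terhorst2015} prove lower bounds for a different problem, demographic inference from the SFS of independent sites.

The change of behavior at half the leading growth rate is classical for fluctuations of branching processes \cite{kesten1966,iksanov2024,kolesko2026}, and our expansion is of that kind. Such results describe one statistic at a time. To exclude every possible test, we couple the whole selected tumor to a neutral one. The coupling builds on the Poisson description of a Yule tree given its limit, due to Kendall \cite{kendall1966} and Bertoin and Goldschmidt \cite{bertoin2004}.

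\subsection{Outline}

Section \ref{sec:model} defines the population and the observations. Section \ref{sec:results} states the results in three parts: the expansion of the full SFS (Theorem \ref{thm:expansion}), the classification and the detection threshold (Theorem \ref{thm:main} and Corollary \ref{cor:threshold}), and estimation from read counts (Theorem \ref{thm:reads}). Each part ends with the ideas of its proof. Section \ref{sec:discussion} discusses the scope of the results, and Section \ref{sec:proofs} and the Appendix contain the proofs.

\section{Models and notation}\label{sec:model}

Cells have types $0,\dots,m$ and behave independently. A type-$i$ cell undergoes the transitions
\[
i\to i,i\ \text{ at rate }a_i,\qquad i\to\emptyset\ \text{ at rate }d_i,\qquad i\to i,j\ \text{ at rate }v_{ij},\qquad i\to j\ \text{ at rate }\mu_{ij},
\]
where $j>i$. In the last two transitions, the type-$j$ cell receives a driver mutation. A type-$i$ cell also acquires passenger mutations at rate $\nu_i\ge0$. All mutations are distinct and inherited. Put $u_{ij}=v_{ij}+\mu_{ij}$ and $\lambda_i=a_i-d_i-\sum_j\mu_{ij}$. The following is assumed throughout.

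\begin{assumption}\label{ass:model}
We have $0<\lambda_0<\dots<\lambda_m$ and $\nu_m>0$. Every type lies on a path from $0$ to $m$ in the directed graph with edges $\{(i,j):u_{ij}>0\}$.
\end{assumption}

The case $m=0$ is the \emph{neutral model}. The model of \cite{ahmed2026} is the case $m=1$ with $a_0=a(1-v)$, $v_{01}=av$, $\mu_{01}=\mu$, $a_1=a+b$ and $d_0=d_1=d$. Chains of drivers with increasing growth rates, as in \cite{durrett2010,nicholson2023}, are included too. Write
\[
\theta=\nu_m/\lambda_m,\qquad \alpha_i=\lambda_i/\lambda_m,\qquad \alpha=\alpha_{m-1}\quad(\alpha=0\text{ if }m=0).
\]

We start from one type-0 cell. Let $Z_i(t)$ count the type-$i$ cells, let $N(t)=\sum_iZ_i(t)$, and let $\tau_n$ be the first time that $N(t)=n$. Let $\Omega_0^\infty$ be the event that type 0 survives forever. The limits
\[
Y_i=\lim_{t\to\infty}e^{-\lambda_it}Z_i(t),\qquad W=\lim_{t\to\infty}e^{-\lambda_mt}N(t)
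\]
exist and are positive on $\Omega_0^\infty$ (Lemmas \ref{lem:growth} and \ref{lem:lawY}). Let $W_j$ have the law of $W$ for the process started from one type-$j$ cell.

The mean matrix $\mathbf M$ has diagonal entries $\lambda_i$ and entries $u_{ij}$ above the diagonal. Let $\ell^{(i)}$ be its left eigenvector for $\lambda_i$ with $\ell^{(i)}_i=1$. Thus $\ell^{(i)}_j=0$ for $j<i$, and
\begin{equation}\label{eq:eigen}
\sum_{k<j}\ell^{(i)}_ku_{kj}=(\lambda_i-\lambda_j)\ell^{(i)}_j .
\end{equation}
Define
\begin{equation}\label{eq:ci}
c_i=\frac1{\lambda_i}\sum_{j\ge i}\ell^{(i)}_j(\nu_j+\lambda_i-\lambda_j)\,\E[W_j^{\alpha_i}],\qquad A_i=c_iY_iW^{-\alpha_i}.
\end{equation}
Note that $A_m=\theta$.

{\bf\em Observations.} For a mutation $\sigma$, driver or passenger, let $f_\sigma(t)$ be the fraction of cells carrying it at time $t$, and let $f_\sigma=\lim_{t\to\infty}f_\sigma(t)$. Let $\xi_\sigma$ be independent copies of a positive random variable $\xi$, independent of the population. The \emph{observed spectrum} and its cumulative version are
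\[
\Xi=\sum_{\sigma:\,f_\sigma>0}\delta_{f_\sigma\xi_\sigma},\qquad R_f=\Xi((f,\infty)).
\]
The choice $\xi\equiv1$ gives the exact SFS. A random $\xi$ represents site-specific bias, for instance in amplification or mapping. Some results use the following condition, which holds for lognormal and gamma noise of any positive variance.

\begin{assumption}\label{ass:noise}
$\log\xi$ has a continuous, strictly positive density $\varphi$ with $\varphi(z)\le C\min(1,e^{-3z})$.
\end{assumption}

At sequencing depth $D$, mutation $\sigma$ is seen in $\mathcal N_\sigma(Df_\sigma\xi_\sigma)$ reads, where the $\mathcal N_\sigma$ are independent unit Poisson processes. Read counts are therefore Poisson for $\xi\equiv1$ and negative binomial for gamma noise. Let $X_k(D)$ be the number of mutations with exactly $k$ reads. We discard single reads and put $X(D)=(X_k(D))_{k\ge2}$. Using $f_\sigma(\tau_n)$ in place of $f_\sigma$ defines $X(D;\tau_n)$.

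{\bf\em Laws and asymptotic notation.} All laws of observations are conditional on $\Omega_0^\infty$, and models that we compare have the same law of $\xi$. Two laws are \emph{equivalent} if they have the same null sets. We write $\dtv$ for total variation distance, and $\mathcal O_{L^p}(g)$ for a random variable whose $L^p$ norm is at most $Cg$. The constant $C$ may change from line to line.

\section{Results}\label{sec:results}

\subsection{Power laws in the full site frequency spectrum}

We work with the limiting frequencies $f_\sigma$. The first result shows that they describe a tumor of $n$ cells up to a depth that is polynomial in $n$.

\begin{proposition}\label{prop:finite}
Let $0<\delta<\delta_*:=\min\{1/4,(1-\alpha)/2\}$. Almost surely on $\Omega_0^\infty$,
\[
\sum_\sigma|f_\sigma(t)^2-f_\sigma^2|=o(e^{-2\delta\lambda_mt}),\qquad \sum_\sigma|f_\sigma(\tau_n)^2-f_\sigma^2|=o(n^{-2\delta}).
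\]
If $\E[\xi^2]<\infty$ and $D_n\le n^\delta$, then $\Pp(X(D_n;\tau_n)\ne X(D_n)\mid\Omega_0^\infty)\to0$.
\end{proposition}

\begin{theorem}\label{thm:expansion}
Suppose that $\Pp(\xi>y)\le Cy^{-2}$; the case $\xi\equiv1$ is allowed. Almost surely on $\Omega_0^\infty$, for every $\varepsilon>0$,
\begin{equation}\label{eq:expansion}
R_f=\frac{\theta\,\E[\xi]}{f}+\sum_{i<m}A_i\,\E[\xi^{\alpha_i}]\,f^{-\alpha_i}+o\big(f^{-1/2-\varepsilon}\big)\qquad\text{as }f\to0^+.
\end{equation}
\end{theorem}
\begin{proof}
Both results are proved in Section \ref{sec:pf_expansion}.
\end{proof}

The leading term is the neutral one, whatever the strength of selection. Each earlier type leaves a power law of lower order. The coefficient $c_i$ is affine in $\nu_i$ with positive slope, so it vanishes for at most one value of $\nu_i$. For the largest correction, cancellation is impossible under a natural condition.

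\begin{proposition}\label{prop:sign}
Let $m\ge1$ and suppose that
\begin{equation}\label{eq:laststep}
a_m\ge a_{m-1}+v_{m-1,m},\qquad d_m\le d_{m-1},\qquad \nu_m\le\nu_{m-1}.
\end{equation}
Then $c_{m-1}>0$.
\end{proposition}
\begin{proof}
See Appendix \ref{app:sign}.
\end{proof}

Condition \eqref{eq:laststep} holds when the last driver acts by raising the division rate or lowering the death rate. This covers the model of \cite{ahmed2026} with a common passenger rate.

{\bf\em Comparison with Ahmed et al.\ \cite{ahmed2026}.} For $m=1$ and $u=u_{01}$, we have
\[
\lambda_0c_0=u\,\E[W_1^\alpha]+\nu_0\,\E[W_0^\alpha]-\frac{u\nu_1}{\lambda_1-\lambda_0}\E[W_1^\alpha].
\]
The first term counts drivers and gives the constant in Section 3.3 of \cite{ahmed2026}. The second counts hitchhikers, that is, passengers that arose in type-0 cells. The third is a deficit of type-1 passengers, caused by the late start of the type-1 clones.

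\subsubsection{Proof ideas for Theorem \ref{thm:expansion}}

The cells alive at a given time found independent families. Hence, up to square-root fluctuations, the SFS is a linear functional of the path of $(Z_0,\dots,Z_m)$. Expanding this path in the eigenvectors of $\mathbf M$ gives one power law per type. We bound the errors in every $L^p$, and monotonicity in $f$ then gives an almost sure statement.

\subsection{What a single spectrum determines}

Call a type \emph{visible} if it belongs to
\[
\mathcal V=\{i<m:\ \lambda_i\ge\lambda_m/2,\ c_i\ne0\}.
\]
The \emph{signature} of a model is the pair $\big(\theta,\ \{(\alpha_i,\sgn c_i):i\in\mathcal V\}\big)$. The following is our main result.

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass:noise} hold, and consider two models, possibly with different numbers of types. If their signatures agree, the two laws of $\Xi$ are equivalent. Otherwise the two laws are mutually singular. Moreover, there is one measurable function of $\Xi$ that equals the signature almost surely under every model.
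\end{theorem}

Thus a function of the parameters can be recovered from one spectrum only if it is a function of the signature. In particular, there is no consistent estimator of the number of types, of the scaled driver rates $u_{ij}/\lambda_m$, or of the ratios $d_i/a_i$.

\begin{corollary}\label{cor:threshold}
Let Assumption \ref{ass:noise} hold and $m\ge1$. Let $P$ be the law of $\Xi$, and let $P_0$ be its law under a neutral model with the same $\theta$.
\begin{enumerate}
\item If $\lambda_m\le2\lambda_{m-1}$ and \eqref{eq:laststep} holds, then $P$ is singular with respect to the law under every neutral model.
\item If $\lambda_m>2\lambda_{m-1}$, then $P$ and $P_0$ are equivalent. The total variation distance between the two laws of the restriction of $\Xi$ to $(0,f)$ tends to $0$ as $f\to0^+$.
\item Let $\lambda_m>2\lambda_{m-1}$ and $D_n\le n^\delta$ with $\delta<1/4$. Consider any tests of this neutral model based on $X(D_n;\tau_n)$. If their false positive rate tends to $0$, then so does their power.
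\end{enumerate}
\end{corollary}
\begin{proof}
The theorem and the corollary are proved in Section \ref{sec:pf_main}.
\end{proof}

In the notation of \cite{ahmed2026}, with a common passenger rate, selection can be detected with certainty exactly when $b\le a-d-2(av+\mu)$.

{\bf\em Comparison with Tung and Durrett \cite{tung}.} The power law $f^{-\alpha}$ identified in \cite{tung} does separate a single selected tumor from a neutral one when $\alpha\ge1/2$. When $\alpha<1/2$ it does not, and neither does any other feature of $\Xi$.

{\bf\em The role of the noise.} Exact frequencies satisfy additive relations, since the frequency of a clade is the sum of the frequencies of its two subclades. These relations reveal parts of the genealogy. For this reason Theorem \ref{thm:main} needs some measurement error.

\begin{proposition}\label{prop:exact}
Let $\xi\equiv1$. There is a two-type model with $\alpha<1/2$ under which the law of $\Xi$ is singular with respect to the neutral law with the same $\theta$.
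\end{proposition}
\begin{proof}
See Appendix \ref{app:exact}.
\end{proof}

\subsubsection{Proof ideas for Theorem \ref{thm:main}}

Given its limiting size, the genealogy of a type-$m$ clone is obtained by cutting an interval at Poisson points. We lay the intervals of all the clones end to end and use one Poisson process for all of them. Erasing the boundaries between the clones leaves a neutral genealogy, which is independent of the amplitudes $A_i$.

Proposition \ref{prop:coupling} shows that the two genealogies give mutation intensities that differ by the power laws in \eqref{eq:expansion} and a remainder. The remainder has order $f^{-\beta}$ in mean square, for some $\beta<1/2$. In other words, the fluctuations of order $f^{-1/2}$ are the same in the two tumors and cancel. The Hellinger criterion for Poisson processes then allows us to discard the remainder and all power laws with exponent below $1/2$.

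\subsection{Estimation from read counts}

Define
\begin{equation}\label{eq:estimator}
\wh\alpha_D=2-6\,\frac{2X_4(D)-X_3(D)}{3X_3(D)-X_2(D)} .
\end{equation}
Computing $\wh\alpha_D$ requires no knowledge of the rates, the depth or the law of $\xi$.

\begin{theorem}\label{thm:reads}
Let $m\ge1$ and $\E[\xi^2]<\infty$; the case $\xi\equiv1$ is allowed in Points 1 and 2.
\begin{enumerate}
\item Suppose $\alpha>1/2$ and $c_{m-1}\neq0$. Put $\alpha'=\max\{1/2,\alpha_{m-2}\}$, or $\alpha'=1/2$ if $m=1$. Almost surely on $\Omega_0^\infty$, we have $\wh\alpha_D-\alpha=o(D^{\alpha'-\alpha+\varepsilon})$ for every $\varepsilon>0$.
\item Suppose $\alpha<1/2$. For each fixed $k$, the total variation distance between the law of $(X_2(D),\dots,X_k(D))$ and its law under a neutral model with the same $\theta$ tends to $0$ as $D\to\infty$.
\item Let Assumption \ref{ass:noise} hold. Take any family of two-type models with a common $\theta$ and $c_0>0$, indexed by their values of $\alpha$ in an interval $I\subset(1/2,1)$. For any estimators $\wt\alpha_D$ based on $X(D)$, $D\in\mathbb N$, the set of $\alpha\in I$ for which $D^{\alpha-1/2}(\wt\alpha_D-\alpha)\to0$ in probability has Lebesgue measure zero.
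\end{enumerate}
\end{theorem}
\begin{proof}
See Section \ref{sec:pf_reads}.
\end{proof}

For two types, $\wh\alpha_D$ therefore attains the best possible exponent. By Proposition \ref{prop:finite}, Point 1 (in probability) and Point 2 also hold at size $n$ if $D_n\to\infty$ and $D_n\le n^\delta$ with $\delta<\delta_*$.

\subsubsection{Proof ideas for Theorem \ref{thm:reads}}

The two combinations in \eqref{eq:estimator} cancel the neutral term. What remains is a signal of order $D^\alpha$ against fluctuations of order $D^{1/2}$. For the lower bound, the proof of Theorem \ref{thm:main} lets us replace the tumor by a neutral spectrum plus an independent power law. We then perturb its exponent and its amplitude together.

\section{Discussion}\label{sec:discussion}

\textbf{Strong selection is the harder case.} At frequency $f$, the spectrum reflects the time at which the tumor had about $1/f$ ancestral lineages. About $f^{-\alpha}$ of them still lacked the last driver. A stronger driver makes this number smaller. Once it falls below the square root of the total, the earlier types are lost in the neutral fluctuations.

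\textbf{Bounded evidence.} Equivalence of laws does not say that one tumor carries no evidence. It says that the likelihood ratio has a finite, nonzero limit as lower frequencies are revealed. A cluster of hitchhikers at high frequency, as used in \cite{williams2018}, may make this ratio large. Point 2 of Corollary \ref{cor:threshold} shows that for $\alpha<1/2$ the low-frequency tail alone carries asymptotically no evidence. A good fit of that tail to $\theta/f$ is then compatible with arbitrarily strong past selection.

\textbf{Future work.} As in \cite{ahmed2026}, the rates are fixed and the tumor is large. We do not treat sweeps that are still in progress at detection, passengers attached to cell divisions, or depths comparable to $n$. The classification for exact frequencies, which differs from ours by Proposition \ref{prop:exact}, also remains open.

\section{Proofs}\label{sec:proofs}

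\subsection{Conventions and tools}

Rescale time so that $\lambda_m=1$. Then $\lambda_i=\alpha_i$ and $\nu_m=\theta$. Let $q=1/a_m$ be the survival probability of a type-$m$ clone. The \emph{mass} of a cell is the limit, as $r\to\infty$, of $qe^{-r}$ times its number of descendants at time $r$. From now on $W$ and the $W_j$ are also multiplied by $q$, and $c_i$ is given by \eqref{eq:ci} in these units. This changes neither $A_i$ nor the sign of $c_i$.

Given the population at time $t$, the masses of the living cells are independent, and a type-$j$ cell has mass distributed as $e^{-t}W_j$. The mass $w_\sigma$ of a mutation is that of its first carrier, so $f_\sigma=w_\sigma/W$.

Let $\mathcal K$ be the class of Borel functions on $[0,\infty)$ with $|\psi(w)|\le C\min(1,w^2)$. For $\psi\in\mathcal K$ and $0<s<2$, put
\[
\psi_x(w)=\psi(we^x),\qquad \wh\psi(s)=\int_0^\infty\psi(w)w^{-s-1}\,dw .
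\]
Let $\kappa(z)=1+z$ for $z\ge0$ and $\kappa(z)=e^z$ for $z<0$. For $0<s<p$,
\begin{equation}\label{eq:kappa}
\int_\R e^{st}\kappa(x-t)^p\,dt=Ce^{sx}.
\end{equation}
Finally, $\gamma_k$ denotes a Gamma$(k,1)$ variable independent of everything else.

\subsubsection{Three standard results}

\begin{itemize}
\item[(T1)] \emph{Moment inequality} \cite{marinelli2014}. Let $\mathfrak m$ be a marked point process on $[0,\infty)$ whose compensator $\mathfrak n$ is absolutely continuous in time. For predictable $h$ and $p\ge2$,
\[
\E\sup_t\Big|\int_{[0,t]}h\,d(\mathfrak m-\mathfrak n)\Big|^p\le C_p\,\E\Big[\Big(\int h^2d\mathfrak n\Big)^{p/2}+\int|h|^pd\mathfrak n\Big].
\]
\item[(T2)] \emph{Poincar\'e inequality} \cite[Chapter 18]{last2018}. Let $F$ be an integrable function of a Poisson process with intensity measure $\pi$, and let $\nabla_zF$ be its change when a point is added at $z$. Then $\Var F\le\int\E[(\nabla_zF)^2]\,\pi(dz)$.
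\item[(T3)] \emph{Hellinger criterion} \cite{takahashi1990}. Let $\Poi(\Lambda)$ be the law of the Poisson process on $\R$ with a strictly positive, locally integrable intensity $\Lambda$. If $\mathfrak h=\int(\sqrt\Lambda-\sqrt{\Lambda'})^2<\infty$, then $\Poi(\Lambda)$ and $\Poi(\Lambda')$ are equivalent. Their Hellinger affinity is $e^{-\mathfrak h/2}$, so their total variation distance is at most $(1-e^{-\mathfrak h})^{1/2}$.
\end{itemize}

\subsubsection{Growth of the types}

\begin{lemma}\label{lem:growth}
For every initial type, the limits $Y_i$ and $W$ exist and have all moments. For every $p\ge1$ we have $\|Z_j(t)\|_p\le Ce^{\alpha_jt}$ and
\begin{align}
Z_j(t)&=\sum_{i\le j}\ell^{(i)}_jY_ie^{\alpha_it}+\mathcal O_{L^p}(e^{\alpha_jt/2}),\label{eq:Zexp}\\
\sup_{r\ge t}|qe^{-r}N(r)-W|&=\mathcal O_{L^p}(e^{-2\delta_*t}).\label{eq:Nrate}
\end{align}
\end{lemma}
\begin{proof}
Let $h^{(i)}$ be the right eigenvector of $\mathbf M$ for $\alpha_i$ with $h^{(i)}_i=1$. It vanishes on the types above $i$. The process $Y_i(t)=e^{-\alpha_it}\sum_jZ_j(t)h_j^{(i)}$ is a martingale. Its jumps have size at most $Ce^{-\alpha_it}$ and occur at rate at most $C\sum_{j\le i}Z_j(t)$. The two families of eigenvectors are dual bases, so
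\begin{equation}\label{eq:Zmart}
Z_j(t)=\sum_{i\le j}\ell_j^{(i)}Y_i(t)e^{\alpha_it}.
\end{equation}
Taking means gives $\|Z_j(t)\|_p\le Ce^{\alpha_jt}$ for $p=1$. If this bound holds for some $p$ and all $j$, then (T1) and Minkowski's inequality give
\[
\Big\|\sup_{r\ge t}|Y_i(r)-Y_i(t)|\Big\|_{2p}\le Ce^{-\alpha_it/2}.
\]
By \eqref{eq:Zmart}, the bound on $Z_j(t)$ then holds for $2p$. Both bounds therefore hold for all $p$. So $Y_i(t)$ converges, its limit is $Y_i$ by \eqref{eq:Zmart}, and $W=qY_m$. Now \eqref{eq:Zexp} and \eqref{eq:Nrate} follow from \eqref{eq:Zmart}, since $2\delta_*=\min\{1/2,1-\alpha\}$.
\end{proof}

\begin{lemma}\label{lem:lawY}
Conditional on $\Omega_0^\infty$, the law of $(Y_0,\dots,Y_m)$ is equivalent to Lebesgue measure on $(0,\infty)^{m+1}$. Hence the law of $(Y_iW^{-\alpha_i})_{i<m}$ is equivalent to Lebesgue measure on $(0,\infty)^m$.
\end{lemma}
\begin{proof}
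The martingale limit of a supercritical birth-death process is $0$ on extinction and exponential given survival \cite{athreya1972}. This settles $Y_0$.

For $j\ge1$, condition on the whole history of the types below $j$, including the times $T_k$ of the mutations to type $j$. This history determines $Y_0,\dots,Y_{j-1}$. As in the representation of $W$ in \cite{ahmed2026}, dominated convergence and $\E\sum_ke^{-\alpha_jT_k}<\infty$ give
\begin{equation}\label{eq:Yrep}
Y_j=\sum_ke^{-\alpha_jT_k}\zeta_k,
\end{equation}
where the $\zeta_k$ are independent copies of the birth-death limit for type $j$.

By induction, $Y_0,\dots,Y_{j-1}>0$ on $\Omega_0^\infty$, so there are infinitely many $T_k$. Almost surely some $\zeta_k$ is nonzero, so the conditional law of $Y_j$ has a density. The first term of \eqref{eq:Yrep} has a positive density on $(0,\infty)$. The sum of the other terms is independent of it and has $0$ in its support. The density of $Y_j$ is therefore positive on $(0,\infty)$. The last claim follows by a change of variables.
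\end{proof}

Formula \eqref{eq:Yrep} with $j=m$ holds for every initial type below $m$. So the mass of a cell of such a type is the total mass of the type-$m$ clones descended from it.

\subsubsection{Sums over cells and over clones}

Fix $\psi\in\mathcal K$. Let $w_{j,k}(t)$, $k\le Z_j(t)$, be the masses of the type-$j$ cells alive at time $t$, and put
\[
H_j(x)=\int_0^\infty\sum_{k\le Z_j(t)}\psi_x(w_{j,k}(t))\,dt,\qquad K_j(x)=\sum_{\text{drivers }\sigma\text{ to type }j}\psi_x(w_\sigma).
\]

\begin{lemma}\label{lem:sums}
Let $p\ge2$ and $x\ge0$.
\begin{enumerate}
\item For every $j$,
\[
H_j(x)=\sum_{i\le j}\ell_j^{(i)}\,\E[W_j^{\alpha_i}]\,\wh\psi(\alpha_i)\,Y_ie^{\alpha_ix}+\mathcal O_{L^p}(e^{\alpha_jx/2}).
\]
\item Let $j\ge1$, and let $T_k$ and $e^{-T_k}V_k$ be the times and masses of the drivers to type $j$. Let $\chi$ be Borel with $\|\chi(W_j,z)\|_p\le C\kappa(z)$, and put $\wh\chi(s)=\int_\R e^{-sz}\E[\chi(W_j,z)]\,dz$. Then
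\[
\sum_k\chi(V_k,x-T_k)=\sum_{i<j}(\alpha_i-\alpha_j)\ell_j^{(i)}\,\wh\chi(\alpha_i)\,Y_ie^{\alpha_ix}+\mathcal O_{L^p}(e^{\alpha x/2}).
\]
For $\chi(w,z)=\psi_z(w)$, the left side is $K_j(x)$ and $\wh\chi(s)=\E[W_j^s]\wh\psi(s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $p_j(z)=\E[\psi_z(W_j)]$. We have $\|\psi_z(W_j)\|_p\le C\kappa(z)$, and the substitution $w=W_je^z$ gives
\begin{equation}\label{eq:mellin}
\int_\R e^{-sz}p_j(z)\,dz=\E[W_j^s]\,\wh\psi(s),\qquad 0<s<2.
\end{equation}

\emph{Point 1.} Given the population at time $t$, the sum in $H_j(x)$ has $Z_j(t)$ independent terms. By the Marcinkiewicz--Zygmund inequality and Lemma \ref{lem:growth}, it equals
\[
Z_j(t)p_j(x-t)+\mathcal O_{L^p}\big(e^{\alpha_jt/2}\kappa(x-t)\big).
\]
Replacing $Z_j(t)$ by the main term of \eqref{eq:Zexp} causes an error of the same size. By \eqref{eq:kappa}, these errors integrate to $\mathcal O_{L^p}(e^{\alpha_jx/2})$. Extending the integral of the main term to $t<0$ costs $\mathcal O_{L^p}(1+x)$. Now apply \eqref{eq:mellin}.

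\emph{Point 2.} The $V_k$ are independent copies of $W_j$, independent of the history of the types below $j$. Use the filtration of that history, with $V_k$ revealed at time $T_k$. The points $(T_k,V_k)$ then have compensator $\sum_{l<j}u_{lj}Z_l(t)\,dt\,\Pp(W_j\in\cdot)$. By (T1), Lemma \ref{lem:growth} and \eqref{eq:kappa},
\[
\sum_k\chi(V_k,x-T_k)=\int_0^\infty\sum_{l<j}u_{lj}Z_l(t)\,\E[\chi(W_j,x-t)]\,dt+\mathcal O_{L^p}(e^{\alpha x/2}).
\]
Insert \eqref{eq:Zexp}, extend the integral as before, and use \eqref{eq:eigen}.
\end{proof}

\subsection{Power laws in the full site frequency spectrum}\label{sec:pf_expansion}

\begin{proof}[Proof of Proposition \ref{prop:finite}]
Let $w_\sigma(r)$ be $qe^{-r}$ times the number of carriers of $\sigma$ at time $r$. For a mutation arising at time $s$, \eqref{eq:Nrate} and the Cauchy--Schwarz inequality give
\[
\E\sup_{r\ge t}|w_\sigma(r)^2-w_\sigma^2|\le Ce^{-2s}e^{-2\delta_*(t-s)_+}.
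\]
Mutations arise at mean rate at most $Ce^s$, and $2\delta_*<1$. Integrating over $s$, we obtain
\[
\E\sum_\sigma\sup_{r\ge t}|w_\sigma(r)^2-w_\sigma^2|\le Ce^{-2\delta_*t},
\]
and in the same way
\begin{equation}\label{eq:sumsq}
\E\sum_\sigma w_\sigma^2<\infty .
\end{equation}
Apply Markov's inequality and the Borel--Cantelli lemma at integer times. Almost surely, both $\sum_\sigma|w_\sigma(t)^2-w_\sigma^2|$ and $qe^{-t}N(t)-W$ are $o(e^{-2\delta t})$. This proves the first estimate. The second follows because $e^{\tau_n}\sim qn/W$.

For $y<y'$, the event $\{\mathcal N(y)\neq\mathcal N(y'),\ \mathcal N(y')\ge2\}$ requires a point in $(y,y']$ that is preceded by another point. Its probability is at most $(y'^2-y^2)/2$. Given the population, $X(D_n;\tau_n)\ne X(D_n)$ therefore has probability at most $D_n^2\E[\xi^2]\sum_\sigma|f_\sigma(\tau_n)^2-f_\sigma^2|$. This tends to $0$, and bounded convergence finishes the proof.
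\end{proof}

Let $\mathcal T$ be the $\sigma$-algebra of the typed genealogy, which excludes the passengers and the noise. Define
\begin{equation}\label{eq:Ldef}
\wt L_\psi(x)=\sum_{j=0}^m\nu_jH_j(x)+\sum_{j=1}^mK_j(x),\qquad L_\psi(x)=\wt L_\psi(x-\log W).
\end{equation}
These are the conditional means of $\sum_\sigma\psi_x(w_\sigma)$ and $\sum_\sigma\psi_x(f_\sigma)$ given $\mathcal T$. By \eqref{eq:sumsq}, they are almost surely locally bounded in $x\in\R$.

\begin{proof}[Proof of Theorem \ref{thm:expansion}]
Take $\psi(w)=\Pp(w\xi>1)$. Then $\psi\in\mathcal K$ and $s\wh\psi(s)=\E[\xi^s]$. Lemma \ref{lem:sums} and \eqref{eq:ci} give
\[
\wt L_\psi(x)=M(x)+\mathcal O_{L^p}(e^{x/2}),\qquad M(x):=\sum_{i=0}^mc_i\,\E[\xi^{\alpha_i}]\,Y_ie^{\alpha_ix}.
\]
Let $\wt R(x)=\#\{\sigma:w_\sigma\xi_\sigma e^x>1\}$. Given $\mathcal T$, this is a sum of independent Poisson and Bernoulli variables with total mean $\wt L_\psi(x)$. By Rosenthal's inequality,
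\[
\|\wt R(x)-\wt L_\psi(x)\|_p\le C\big(1+\|\wt L_\psi(x)\|_{p/2}^{1/2}\big)\le Ce^{x/2}.
\]
Hence $\Pp(|\wt R(\log n)-M(\log n)|>n^{1/2+\varepsilon/2})\le Cn^{-p\varepsilon/2}$, which is summable for large $p$. The function $\wt R$ is nondecreasing, and $M$ varies by $\mathcal O(1)$ on $[\log n,\log(n+1)]$. So $\wt R(x)=M(x)+o(e^{(1/2+\varepsilon)x})$ almost surely. Take $x=-\log(fW)$.
\end{proof}

The same argument applies to the nondecreasing function $\wt L_\psi$. In particular, for this $\psi$,
\begin{equation}\label{eq:Lupper}
L_\psi(x)=\mathcal O(e^x)\quad\text{as }x\to\infty,\text{ almost surely on }\Omega_0^\infty.
\end{equation}

\subsection{Coupling with a neutral tumor}

\subsubsection{A Poisson representation of one clone}

Let $\Pi$ be a Poisson process on $\R\times\R$ with intensity $dy\,e^sds$. We call $y$ the position of a point and $s$ its level. The points with level at most $s$ cut a bounded interval $J$ into \emph{gaps}. Let $G_s(J;g)$ be the sum of $g(|I|)$ over these gaps $I$, and define
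\[
F(J,T;g)=\int_\R\omega(s-T)\,G_s(J;g)\,ds,\qquad\omega(s)=\frac{e^s}{1+e^s}.
\]
We set $F=0$ for an empty interval. For a copy $\Pi^\circ$ of $\Pi$, with corresponding functional $F^\circ$, define
\[
L^\circ_\psi(x)=F^\circ((0,1),0;\psi_x).
\]
The law of $L^\circ$ involves no parameter of the model.

\begin{lemma}\label{lem:comb}
Consider a type-$m$ clone founded at time $T$, conditioned to have mass $w>0$. Let $|J|=w$. Jointly over all $g\in\mathcal K$, the integral over $t\ge T$ of the sum of $g(\text{mass})$ over the living cells of the clone has the law of $F(J,T;g)$.
\end{lemma}
\begin{proof}
The cells of positive mass are those with an infinite line of descent. They form a Yule process of rate $1$ and make up an asymptotic fraction $q$ of every surviving family \cite{athreya1972,durrett2013}. So the masses are the martingale limits of the families in this Yule process.

For $T=0$, we use \cite[Theorem 1, case $k=1$]{bertoin2004}. It states that, given $w$, the masses at time $\log(1+\varrho)$ evolve in $\varrho\ge0$ like the pieces of an interval of length $w$ that is cut at independent uniform points at rate $w$. By scaling, for general $T$ the masses at time $t=\log(e^T+e^s)$ are the gap lengths at level $s$. Finally, $dt=\omega(s-T)\,ds$.
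\end{proof}

\begin{lemma}\label{lem:est}
Let $\psi\in\mathcal K$ and $|J|=w>0$. With constants depending only on $\psi$:
\begin{enumerate}
\item $\E F(J,T;\psi_x)=we^x\wh\psi(1)+r(we^T,x-T)$ for a function $r$ with $|r(v,z)|\le C(1+v)^2\kappa(z)$.
\item $\Var F(J,T;\psi_x)\le Cwe^x$ for all $T,x\in\R$.
\item If $x\ge0$ and a point divides $J$ into $J'$ and $J''$, then
\[
\|F(J,0;\psi_x)-F(J',0;\psi_x)-F(J'',0;\psi_x)\|_2\le C(1+x).
\]
\item If $0\le T\le x$, then $\|F(J,0;\psi_x)-F(J,T;\psi_x)\|_2\le C(1+we^T)(1+x)$.
\item $\Var\int_0^Be^{-x/2}L_\psi^\circ(x)\,dx\le C(1+B)$ for $B\ge0$.
\end{enumerate}
If $\psi$ is continuous and positive on $(0,\infty)$, then almost surely, for every $x_0\in\R$,
\begin{equation}\label{eq:lower}
\inf_{x\ge x_0}e^{-x}F(J,T;\psi_x)>0.
\end{equation}
\end{lemma}
\begin{proof}
Let $U_s(y)$ be the length of the gap of the whole line that contains $y$ at level $s$. It has the law of $e^{-s}\gamma_2$. Since $|\psi_x(v)|\le C\min(1,ve^x)$, we will repeatedly use
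\begin{equation}\label{eq:gap}
\|\min(1,U_s(y)e^x)\|_2\le C\min(1,e^{x-s}).
\end{equation}

\emph{Point 1.} The law of $\Pi$ is invariant under translation of positions and under $(y,s)\mapsto(e^Ty,s-T)$. So we may take $T=0$ and $x=z$.

For $z<0$, note that the squared gap lengths sum to at most $\int_J\min(w,U_s(y))\,dy$. Thus $\E|G_s(J;\psi_z)|\le Ce^{2z}w\min(w,2e^{-s})$, and $\E|F|\le Ce^{2z}(w+w^2)$. This gives the claim.

For $z\ge0$, let $G_s^*$ be the sum of $\psi_z(|I|)$ over the gaps $I$ of the whole line whose left endpoint is in $J$. Then $G_s-G_s^*$ has at most three terms, each from an interval inside the gap around an endpoint of $J$. By \eqref{eq:gap}, $\int\omega(s)\,\E|G_s-G_s^*|\,ds\le C(1+z)$. Moreover,
\[
\E G_s^*=we^{2s}\int_0^\infty\psi_z(v)e^{-ve^s}dv,\qquad\text{so}\qquad\int_\R\E G_s^*\,ds=we^z\wh\psi(1).
\]
Finally, $|\E G_s^*|\le Cwe^s\min(1,e^{z-s})$ and $(1-\omega(s))e^s=\omega(s)$. Hence $\int(1-\omega(s))|\E G^*_s|\,ds\le Cw(1+z)$.

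\emph{Points 2, 3 and 5.} Suppose $|g|\le\bar g$ with $\bar g$ nondecreasing. Adding a point $(y,s)$ with $y\in J$ splits one gap at each level above $s$. This changes $F(J,T;g)$ by at most
\begin{equation}\label{eq:addone}
3\int_s^\infty\omega(s'-T)\,\bar g(U_{s'}(y))\,ds'.
\end{equation}
For $g=\psi_x$, this has $L^2$ norm at most $C\kappa(x-s)$ by \eqref{eq:gap}. Point 2 follows from (T2) and \eqref{eq:kappa}. Point 3 is \eqref{eq:addone} with $s=-\infty$ and $T=0$.

For Point 5, take $g=\int_0^Be^{-x/2}\psi_x\,dx$ and $\bar g(v)=C\min(v^{1/2},ve^{B/2})$. With $T=0$, the $L^2$ norm of \eqref{eq:addone} is at most $C\min(1,e^{-s/2},e^{B/2-s})$. So (T2) bounds the variance by $C\int\min(e^s,1,e^{B-s})\,ds=C(2+B)$.

\emph{Point 4.} The number of gaps is one more than a Poisson variable with mean $we^s$, and their total length is $w$. So $\|G_s(J;\psi_x)\|_2\le C\min(1+we^s,we^x)$. Integrate this against $0\le\omega(s)-\omega(s-T)\le\min(e^s,1,e^{T-s})$.

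\emph{Proof of \eqref{eq:lower}.} Apply Points 1 and 2 to $\phi=\one_{(1/e,1]}$. By Chebyshev's inequality and Borel--Cantelli, $F(J,T;\phi_n)\sim(e-1)we^n$ almost surely along the integers. For $x\in[n,n+1]$ we have $\psi_x\ge\phi_n\min_{[1/e,e]}\psi$. This handles large $x$. On compact sets, $x\mapsto F(J,T;\psi_x)$ is continuous and positive.
\end{proof}

\subsubsection{Joining the clones}

\begin{proposition}\label{prop:coupling}
The limiting spectrum can be constructed together with a process $\Pi^\circ$, independent of $(Y_0,\dots,Y_m)$, so that the following holds. For $\psi\in\mathcal K$, define $\rho_\psi$ by
\begin{equation}\label{eq:coupling}
L_\psi(x)=\theta L^\circ_\psi(x)+\sum_{i<m}\alpha_i\wh\psi(\alpha_i)A_ie^{\alpha_ix}+\rho_\psi(x).
\end{equation}
Then for each $\psi\in\mathcal K$ and $\beta>(1+\alpha)/4$, almost surely on $\Omega_0^\infty$,
\[
\int_0^\infty e^{-2\beta x}\rho_\psi(x)^2\,dx<\infty .
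\]
\end{proposition}

Since $\alpha<1$, we can and will fix such a $\beta$ with $\beta<1/2$.

\begin{proof}
\emph{Step 1: construction.} Let $T_1<T_2<\cdots$ be the founding times of the type-$m$ clones, and $w_k=e^{-T_k}V_k$ their masses. For $m=0$ there is one clone, with $T_1=0$. Let $\mathcal G$ be generated by the $w_k$ and the whole history of the types below $m$, including the $T_k$. By the remark after Lemma \ref{lem:lawY}, the $\sigma$-algebra $\mathcal G$ determines $W=\sum_kw_k$, all $Y_i$, all driver masses, and $H_j$ for $j<m$.

Take $\Pi^\circ$ independent of $\mathcal G$. On $\{W>0\}$, let $\Pi$ be its image under $(y,s)\mapsto(Wy,s-\log W)$. Given $\mathcal G$, this is again a Poisson process with intensity $dy\,e^sds$. Divide $J=(0,W)$ into consecutive intervals $J_1,J_2,\dots$ of lengths $w_1,w_2,\dots$. Given $\mathcal G$, the clones are independent and each is conditioned only on its mass. By Lemma \ref{lem:comb}, we may therefore take
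\[
H_m(x)=\sum_kF(J_k,T_k;\psi_x)
\]
for all $\psi$ and $x$. This specifies the conditional intensity of the passengers. From now on, $\mathcal T$ denotes $\sigma(\mathcal G,\Pi^\circ)$.

Put $\Delta(x)=H_m(x)-F(J,0;\psi_x)$. If $m=0$, then $\Delta=0$ and \eqref{eq:massform} below is trivial. So let $m\ge1$ in Steps 2 and 3.

\emph{Step 2: the fluctuations cancel.} Fix $x\ge0$ and omit the argument $\psi_x$. Let $n_x=\#\{k:T_k\le x/2\}$, and let $J'$ be the part of $J$ to the right of the first $n_x$ intervals. Then $\Delta(x)=\Delta_1+\Delta_2+\Delta_3$, where
\begin{align*}
\Delta_1&=\sum_{k>n_x}F(J_k,T_k)-F(J',0),\\
\Delta_2&=\sum_{k\le n_x}F(J_k,0)+F(J',0)-F(J,0),\\
\Delta_3&=\sum_{k\le n_x}\big(F(J_k,T_k)-F(J_k,0)\big).
\end{align*}
The $F(J_k,T_k)$ are independent given $\mathcal G$. So Point 2 of Lemma \ref{lem:est} gives $\Var(\Delta_1\mid\mathcal G)\le C|J'|e^x$. By Lemma \ref{lem:growth},
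\[
\E|J'|\le C\int_{x/2}^\infty e^{(\alpha-1)t}dt\le Ce^{-(1-\alpha)x/2}.
\]
Apply Point 3 of Lemma \ref{lem:est} $n_x$ times, and Point 4 to each of the first $n_x$ clones. The conditional $L^2$ norm of $\Delta_2+\Delta_3$ is then at most $C(1+x)\sum_{k\le n_x}(1+V_k)$. By (T1) and Lemma \ref{lem:growth}, this sum is $\mathcal O_{L^2}(e^{\alpha x/2})$. Since $\alpha/2\le(1+\alpha)/4$, we conclude that
\begin{equation}\label{eq:Delta}
\Delta(x)=\E[\Delta(x)\mid\mathcal G]+\mathcal O_{L^2}\big((1+x)e^{(1+\alpha)x/4}\big).
\end{equation}

\emph{Step 3: the conditional mean.} The leading terms in Point 1 of Lemma \ref{lem:est} cancel because $\sum_kw_k=W$. With $r(0,\cdot)=0$, this leaves
\[
\E[\Delta(x)\mid\mathcal G]=\sum_kr(V_k,x-T_k)-r(W,x),
\]
and $r(W,x)=\mathcal O_{L^2}(1+x)$. We apply Point 2 of Lemma \ref{lem:sums} with $j=m$ and $\chi=r$.

To compute $\wh\chi$, recall that a type-$m$ clone of age $t$ has mean size $e^t$. By Lemma \ref{lem:comb} and \eqref{eq:mellin} with $s=1$,
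\[
\E[r(W_m,z)]=\int_0^\infty e^tp_m(z-t)\,dt-\E[W_m]\,e^z\wh\psi(1)=-\int_{-\infty}^0e^tp_m(z-t)\,dt .
\]
Hence $\wh\chi(s)=\E[W_m^s]\wh\psi(s)/(s-1)$ for $0<s<1$, and
\[
\E[\Delta(x)\mid\mathcal G]=\sum_{i<m}\ell_m^{(i)}\,\E[W_m^{\alpha_i}]\,\wh\psi(\alpha_i)\,Y_ie^{\alpha_ix}+\mathcal O_{L^2}(e^{\alpha x/2}).
\]
Lemma \ref{lem:sums} expands the other terms of \eqref{eq:Ldef}, each with error $\mathcal O_{L^2}(e^{\alpha x/2})$. Adding up, and using \eqref{eq:ci} and \eqref{eq:Delta}, we get
\begin{equation}\label{eq:massform}
\wt L_\psi(x)=\theta F(J,0;\psi_x)+\sum_{i<m}\alpha_i\wh\psi(\alpha_i)c_iY_ie^{\alpha_ix}+\mathcal O_{L^2}\big((1+x)e^{(1+\alpha)x/4}\big).
\end{equation}

\emph{Step 4: from masses to frequencies.} By Fubini's theorem, the remainder in \eqref{eq:massform} is almost surely square integrable against $e^{-2\beta x}dx$ on $(0,\infty)$. It is also locally bounded on $\R$. So the integrability survives the random shift $x\mapsto x-\log W$.

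This shift turns $F(J,0;\psi_x)$ into $F^\circ((0,1),\log W;\psi_x)$, and it remains to compare the latter with $L_\psi^\circ(x)$. There is an almost surely finite random $C'$ such that, for all $s\in\R$ and $x\ge0$,
\[
|\omega(s-\log W)-\omega(s)|\le C'e^{-|s|},\qquad|G^\circ_s((0,1);\psi_x)|\le C'\min(1+e^s,e^x).
\]
The second bound uses the law of large numbers for $\Pi^\circ$. The difference is therefore $\mathcal O(1+x)$.
\end{proof}

\subsection{What a single spectrum determines}\label{sec:pf_main}

Assumption \ref{ass:noise} holds throughout this subsection. We record a mutation at the point $x=-\log(f_\sigma\xi_\sigma)$. Given $f_\sigma$, this point has density $x\mapsto\psi_x(f_\sigma)$, where
\begin{equation}\label{eq:psinoise}
\psi(w)=\varphi(-\log w),\qquad\psi(0)=0 .
\end{equation}
This $\psi$ belongs to $\mathcal K$ and is continuous and positive on $(0,\infty)$.

\subsubsection{Absorbing the drivers}

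Given $\mathcal T$, the passengers form a Poisson process, whereas each driver gives exactly one point. The next lemma removes this difference.

\begin{lemma}\label{lem:drivers}
Let $\Lambda$ be strictly positive and locally integrable, with $\Lambda(x)\ge ce^x$ for $x\ge0$ and some $c>0$. Let $f_k>0$ with $\sum_kf_k<\infty$, and put $g_k(x)=\psi_x(f_k)$. Add to a $\Poi(\Lambda)$ process independent points with densities $g_1,g_2,\dots$. The resulting law is equivalent to $\Poi(\Lambda+\sum_kg_k)$.
\end{lemma}
\begin{proof}
First add one point with density $g$, and call the law $Q_g$. By the Mecke formula and the likelihood formula for Poisson processes, $Q_g$ and $\Poi(\Lambda+g)$ have the following densities with respect to $\Poi(\Lambda)$, at a configuration $\eta$:
\[
U_1=\sum_{x\in\eta}\frac{g(x)}{\Lambda(x)},\qquad U_2=e^{-1}\prod_{x\in\eta}\Big(1+\frac{g(x)}{\Lambda(x)}\Big).
\]
For $g=g_k$ both are almost surely positive, so the two laws are equivalent. If $\epsilon=\int g^2/\Lambda$ is finite, then $\E[U_1^2]=\E[U_1U_2]=1+\epsilon$ and $\E[U_2^2]=e^\epsilon$. Thus $\E[(U_1-U_2)^2]=e^\epsilon-1-\epsilon$, which is at most $\epsilon^2$ when $\epsilon\le1$. It follows that $\dtv(Q_g,\Poi(\Lambda+g))\le\epsilon$.

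Apply this to $g_k$ conditioned on $[0,\infty)$. We have $\int_{-\infty}^0g_k=\Pp(f_k\xi>1)\le Cf_k^2$, so the conditioning changes each of the two laws by at most $Cf_k^2$ in total variation. Also
\[
\int_0^\infty\frac{g_k^2}\Lambda\le\frac{f_k}c\int_0^\infty\frac{\psi(w)^2}{w^2}\,dw.
\]
Hence $\dtv(Q_{g_k},\Poi(\Lambda+g_k))\le Cf_k$ for large $k$, and for all $k$ after enlarging $C$.

For a set $S$ of indices, let $Q^S$ be the law obtained from $\Poi(\Lambda+\sum_{k\notin S}g_k)$ by adding one point with density $g_k$ for each $k\in S$. Superposing the same independent process on two processes preserves equivalence and does not increase total variation. So if $S\triangle S'$ is finite, then $Q^S$ and $Q^{S'}$ are equivalent and
\begin{equation}\label{eq:tele}
\dtv(Q^S,Q^{S'})\le C\sum_{k\in S\triangle S'}f_k .
\end{equation}
For fixed $B$, the indices $k>n$ contribute no point to $(-\infty,B]$ with probability tending to $1$ as $n\to\infty$. So \eqref{eq:tele} holds for arbitrary $S,S'$ after restriction to $(-\infty,B]$. Letting $B\to\infty$ removes the restriction.

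By \eqref{eq:tele}, $Q^{\mathbb N}$ is the total variation limit of the laws $Q^{\{1,\dots,n\}}$, each equivalent to $Q^\emptyset$. Likewise $Q^\emptyset$ is the limit of the laws $Q^{\{n+1,n+2,\dots\}}$, each equivalent to $Q^{\mathbb N}$. Hence $Q^{\mathbb N}$ and $Q^\emptyset$ have the same null sets.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:main}: equal signatures}

Condition on $\mathcal T$ and work on $\Omega_0^\infty$. The intensity of the passengers is at least the contribution of one surviving type-$m$ clone. By \eqref{eq:lower}, it satisfies the hypothesis of Lemma \ref{lem:drivers}. Drivers to the same type have disjoint sets of carriers, so the driver frequencies sum to at most $m$. By Lemma \ref{lem:drivers}, the conditional law of $\Xi$ is equivalent to $\Poi(L_\psi)$.

For $\mathbf y\in\R^{\mathcal V}$, define the strictly positive intensity
\begin{equation}\label{eq:reference}
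\Lambda_{\mathbf y}(x)=\max\Big\{\theta L^\circ_\psi(x)+\one_{x\ge0}\sum_{i\in\mathcal V}y_ie^{\alpha_ix},\ \tfrac12\theta L_\psi^\circ(x)\Big\}.
\end{equation}
Take $y_i=\alpha_i\wh\psi(\alpha_i)A_i$. By \eqref{eq:lower}, there are random $B,c>0$ such that, for $x\ge B$, the first entry attains the maximum and $\Lambda_{\mathbf y}(x)\ge ce^x$. For such $x$, \eqref{eq:coupling} shows that $L_\psi-\Lambda_{\mathbf y}$ is $\rho_\psi$ plus finitely many exponentials with exponents below $1/2$. Therefore
\[
\int_B^\infty\big(\sqrt{L_\psi}-\sqrt{\Lambda_{\mathbf y}}\big)^2dx\le\frac1c\int_B^\infty e^{-x}(L_\psi-\Lambda_{\mathbf y})^2dx<\infty .
\]
Both intensities are integrable on $(-\infty,B]$, because $\int_{-\infty}^B\psi_x\,dx\in\mathcal K$. By (T3), the conditional law of $\Xi$ is equivalent to $\Poi(\Lambda_{\mathbf y})$.

Given $\Omega_0^\infty$, the vector $\mathbf y$ is independent of $\Pi^\circ$. By Lemma \ref{lem:lawY}, its law is equivalent to Lebesgue measure on the orthant with signs $(\sgn c_i)_{i\in\mathcal V}$. So an event is null for $\Xi$ if and only if it is null under $\Poi(\Lambda_{\mathbf y})$ for almost every $\Pi^\circ$ and Lebesgue-almost every $\mathbf y$ in that orthant. This condition involves the model only through its signature. \qed

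\subsubsection{Proof of Theorem \ref{thm:main}: recovering the signature}

The following procedure does not refer to the model. Start with $\mathcal R(x)=R_{e^{-x}}$ and compute $s=\limsup_{x\to\infty}x^{-1}\log|\mathcal R(x)|$. If $s>1/2$, record $s$ and the limit $y$ of $e^{-sx}\mathcal R(x)$, subtract $ye^{sx}$ from $\mathcal R(x)$, and repeat. By Theorem \ref{thm:expansion}, this almost surely stops after finitely many steps. It finds $\theta$ and all pairs $(\alpha_i,\sgn c_i)$ with $i\in\mathcal V$ and $\alpha_i>1/2$.

It remains to treat the exponent $1/2$. In this paragraph, let $\psi(w)=\Pp(w\xi>1)$. By \eqref{eq:coupling}, the function left by the procedure is
\[
\mathcal R(x)=\big[R_{e^{-x}}-L_\psi(x)\big]+\theta\big[L^\circ_\psi(x)-\wh\psi(1)e^x\big]+\rho_\psi(x)+\sum_{i:\,\alpha_i\le1/2}A_i\,\E[\xi^{\alpha_i}]\,e^{\alpha_ix}.
\]
Integrate each term against $e^{-x/2}$ over $[0,B]$.
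\begin{itemize}
\item Given $\mathcal T$, the first integral is a centered sum over a Poisson process and independent points. By \eqref{eq:Lupper}, its conditional variance is at most
\[
\int_0^B\!\!\int_0^Be^{-(x+x')/2}L_\psi(\min(x,x'))\,dx\,dx'\le4\int_0^Be^{-x}L_\psi(x)\,dx=\mathcal O(B).
\]
\item The second integral has mean $\mathcal O(1)$ and variance $\mathcal O(B)$, by Points 1 and 5 of Lemma \ref{lem:est}.
\item The third integral is bounded in $B$, by Proposition \ref{prop:coupling} and the Cauchy--Schwarz inequality.
\end{itemize}
Chebyshev's inequality and Borel--Cantelli along $B=n^2$ now give, almost surely,
\[
\frac1{n^2}\int_0^{n^2}e^{-x/2}\mathcal R(x)\,dx\to\sum_{i:\,\alpha_i=1/2}A_i\,\E[\xi^{1/2}].
\]
The sum has at most one term, so its sign completes the signature. The signature is thus almost surely a fixed measurable function of $\Xi$. In particular, different signatures give singular laws. \qed

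\subsubsection{Proof of Corollary \ref{cor:threshold}}

A neutral model has $\mathcal V=\emptyset$. In Point 1, we have $m-1\in\mathcal V$ by Proposition \ref{prop:sign}, so Theorem \ref{thm:main} gives singularity. In Points 2 and 3, we have $\mathcal V=\emptyset$, so $P$ and $P_0$ are equivalent.

In the latter case, the law of $\Xi$ given $\mathcal T$ has a density with respect to $\Poi(\theta L^\circ_\psi)$, with $\psi$ as in \eqref{eq:psinoise}. Under a Poisson law, the $\sigma$-algebras generated by the points in $(B,\infty)$ decrease to a trivial one as $B\to\infty$. By reverse martingale convergence, the densities of the restricted laws tend to $1$ in $L^1$. Now average over $\mathcal T$. The restricted law of $\Xi$ approaches the restriction of $\E[\Poi(\theta L^\circ_\psi)]$ in total variation. The same holds under the neutral model, which proves Point 2.

For Point 3, Proposition \ref{prop:finite} lets us replace $X(D_n;\tau_n)$ by $X(D_n)$ under both models. The rejection probability given $\Xi$ is then a function $\Phi_n(\Xi)\in[0,1]$ that does not depend on the model. If $\Phi_n\to0$ in $P_0$-probability, then $\Phi_n\to0$ in $P$-probability, since $P$ is absolutely continuous with respect to $P_0$. \qed

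\subsection{Estimation from read counts}\label{sec:pf_reads}

\begin{proof}[Proof of Theorem \ref{thm:reads}, Point 1]
The $k$th point of $\mathcal N_\sigma$ is a copy $\gamma_{k,\sigma}$ of $\gamma_k$. Mutation $\sigma$ has at least $k$ reads exactly when $f_\sigma\xi_\sigma/\gamma_{k,\sigma}\ge1/D$. For $k\ge2$, we have $\Pp(\xi/\gamma_k>y)\le\E[\xi^2]y^{-2}$. So Theorem \ref{thm:expansion} applies with noise $\xi/\gamma_k$; by monotonicity, the non-strict inequality makes no difference. Since $\E[\gamma_k^{-s}]-\E[\gamma_{k+1}^{-s}]=s\Gamma(k-s)/k!$, we obtain
\[
X_k(D)=\sum_{i=0}^mA_i\,\E[\xi^{\alpha_i}]\,b_k(\alpha_i)D^{\alpha_i}+o(D^{1/2+\varepsilon}),\qquad b_k(s)=\frac{s\,\Gamma(k-s)}{k!}.
\]
A direct computation gives
\[
3b_3(s)-b_2(s)=\tfrac12s(1-s)\Gamma(2-s),\qquad2b_4(s)-b_3(s)=\tfrac{2-s}6\big(3b_3(s)-b_2(s)\big).
\]
Both expressions vanish at $s=1$ and are positive at $s=\alpha$. The fraction in \eqref{eq:estimator} is therefore $(2-\alpha)/6+o(D^{\alpha'-\alpha+\varepsilon})$.
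\end{proof}

\begin{proof}[Proof of Point 2]
For $j\ge2$, let $\psi^j(w)=\E[e^{-w\xi}(w\xi)^j/j!]$, which belongs to $\mathcal K$. Write $\rho_j$ for its remainder in \eqref{eq:coupling}. Since $w\frac{d}{dw}\psi^j=j\psi^j-(j+1)\psi^{j+1}$, we have $\rho_j'=j\rho_j-(j+1)\rho_{j+1}$. By Proposition \ref{prop:coupling}, $e^{-\beta x}\rho_j(x)$ and its derivative are square integrable on $(0,\infty)$. Hence $\rho_j(x)=o(e^{\beta x})$. As $\alpha<1/2$, almost surely
\[
L_{\psi^j}(\log D)=\theta L^\circ_{\psi^j}(\log D)+o(D^{1/2}).
\]
By \eqref{eq:lower}, the first term on the right is at least $cD$ for a random $c>0$.

Fix $s\in(\alpha,1/2)$. The sum of $w_\sigma^s$ over the drivers has mean at most $C\int_0^\infty e^{(\alpha-s)t}dt<\infty$. Since $\psi^j(w)\le Cw^s$, the number of drivers with $j$ reads has conditional mean $\mathcal O(D^s)$ given $\mathcal T$.

Given $\mathcal T$, the passenger counts for $j=2,\dots,k$ are independent Poisson variables, independent of the driver counts. Changing the mean of a Poisson$(\lambda)$ variable by $h$, or shifting the variable by an integer $h$, changes its law by at most $C|h|/\sqrt\lambda$ in total variation. So the conditional law of $(X_2(D),\dots,X_k(D))$ is within $o(1)$ of a product of Poisson laws with means $\theta L^\circ_{\psi^j}(\log D)$. The average of this product over $\Pi^\circ$ depends on the model only through $\theta$. The same argument applies to the neutral model, and bounded convergence finishes the proof.
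\end{proof}

\begin{proof}[Proof of Point 3]
Let $\psi$ be as in \eqref{eq:psinoise}. For $s\in(1/2,1)$ and $y>0$, let $Q_{s,y}$ be the average over $\Pi^\circ$ of
\[
\Poi\big(\theta L_\psi^\circ(x)+ye^{sx}\one_{x\ge0}\big).
\]
Under $Q_{s,y}$, a point $x$ receives a Poisson$(De^{-x})$ number of reads. Put $\eta=\eta_D(s)=D^{1/2-s}$ and
\[
e_D(s,y)=Q_{s,y}\big(|\wt\alpha_D-s|>\eta/3\big).
\]
By the description of null sets after \eqref{eq:reference}, $\int_1^2Q_{s,y}\,dy$ is absolutely continuous with respect to the law of $\Xi$ in the model with $\alpha=s$. So the set in the theorem is contained in the Borel set of those $s$ for which $\int_1^2e_D(s,y)\,dy\to0$.

Suppose this Borel set contains a compact set $I_0$ of positive measure, and put $\mathcal C=I_0\times[1,2]$. Then $\int_{\mathcal C}e_D\to0$. The maps
\[
S_D(s,y)=(s+\eta,\ yD^{-\eta})
\]
converge to the identity in $C^1$ on a rectangle around $\mathcal C$. Hence, for large $D$, they are injective there with Jacobian at least $1/2$, and the measure of $\mathcal C\cap S_D^{-1}\mathcal C$ tends to that of $\mathcal C$. The integral of $e_D+e_D\circ S_D$ over this intersection is at most $3\int_{\mathcal C}e_D$. So there are points $z_D\in\mathcal C$ with $e_D(z_D)+e_D(S_Dz_D)\to0$. The first coordinates of $z_D$ and $S_Dz_D$ differ by $\eta$, and $\eta_D$ is decreasing. Thus the total variation distance between the laws of $X(D)$ at $z_D$ and at $S_Dz_D$ tends to $1$.

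We show that this is impossible. Condition on $\Pi^\circ$, and let $c=\inf_{x\ge0}e^{-x}\theta L^\circ_\psi(x)>0$. Write $z_D=(s,y)$ and $t=x-\log D$. The two intensities agree for $x<0$, and for $x\ge0$ they differ by $ye^{sx}(e^{\eta t}-1)$. Keep only the points with at least two reads. This thins both processes by the same factor, which is at most $\min(1,e^{-2t})$. Given the retained points, $X(D)$ has the same law in both cases. For the thinned processes, the quantity in (T3) satisfies
\[
\mathfrak h\le\frac{4D^{2s-1}}c\int_\R e^{(2s-1)t}(e^{\eta t}-1)^2\min(1,e^{-2t})\,dt\le\frac{CD^{2s-1}\eta^2}c=\frac Cc,
\]
uniformly over $s\in I_0$, once $\eta\le1/4$. The total variation distance is therefore at most $\E[(1-e^{-C/c})^{1/2}]<1$ for all large $D$. This is a contradiction.
\end{proof}

\appendix
\section{Appendix}

\subsection{Sign of the leading correction: Proof of Proposition \ref{prop:sign}}\label{app:sign}

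We keep the conventions of Section \ref{sec:proofs}. Write $u=u_{m-1,m}$, $v=v_{m-1,m}$ and $h=u/(1-\alpha)$. By \eqref{eq:laststep},
\[
1-\alpha=u+(a_m-a_{m-1}-v)+(d_{m-1}-d_m)\ge u,
\]
so $0<h\le1$. By \eqref{eq:eigen} and \eqref{eq:ci},
\begin{equation}\label{eq:clast}
\alpha c_{m-1}=u\,\E[W_m^\alpha]+\nu_{m-1}\E[W_{m-1}^\alpha]-h\nu_m\E[W_m^\alpha].
\end{equation}
Let $\Phi(y)=1-\E[e^{-yW_{m-1}}]$ and $\Psi(y)=1-\E[e^{-yW_m}]$. Conditioning on the first event gives
\[
y\Phi'=\alpha\Phi+u\Psi-a_{m-1}\Phi^2-v\Phi\Psi,\qquad y\Psi'=\Psi-a_m\Psi^2 .
\]
Put $\Theta=\Phi-h\Psi$ and $g=a_{m-1}(\Phi+h\Psi)+v\Psi$. Both are $\mathcal O(y)$ as $y\to0^+$, and
\[
y\Theta'=(\alpha-g)\Theta+h(a_m-ha_{m-1}-v)\Psi^2\ge(\alpha-g)\Theta .
\]
So $y^{-\alpha}\Theta(y)\exp(\int_0^yg(z)z^{-1}dz)$ is nondecreasing. It tends to $0$ as $y\to0^+$, and hence $\Phi\ge h\Psi$. For $V\ge0$,
\[
\E[V^\alpha]=\frac\alpha{\Gamma(1-\alpha)}\int_0^\infty\big(1-\E[e^{-yV}]\big)y^{-\alpha-1}dy .
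\]
Therefore $\E[W_{m-1}^\alpha]\ge h\,\E[W_m^\alpha]$. Since $\nu_{m-1}\ge\nu_m$, \eqref{eq:clast} gives $\alpha c_{m-1}\ge u\,\E[W_m^\alpha]>0$. \qed

\subsection{Exact frequencies: Proof of Proposition \ref{prop:exact}}\label{app:exact}

Take $m=1$, $a_0=0.09$, $v_{01}=0.01$, $a_1=1$, $\nu_0=\nu_1=1$ and $d_0=d_1=\mu_{01}=0$. Then $\alpha=0.09$ and $\theta=1$. Let $\mathcal A$ be the event that there is an infinite sequence $f_1>f_2>\cdots$ such that every $f_k$ and every $f_k-f_{k+1}$ is a point of $\Xi$. Call a branch of the genealogy \emph{marked} if a passenger arises on it.

In this model every cell has positive mass, equal to the sum of the masses of its daughters. A type-0 cell is marked with probability $10/11$. It divides into two marked type-0 cells with probability $0.9\cdot(10/11)^2>1/2$. Such divisions thus form a supercritical Galton--Watson process, and its survival implies $\mathcal A$. Each type-0 cell alive at time $t$ independently has the same positive chance of starting a surviving process. Since $Z_0(t)\to\infty$, the event $\mathcal A$ has probability $1$.

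In a neutral model with $\theta=1$, the cells of positive mass form a Yule tree. Its branches are marked independently with probability $1/2$. By the representation in Lemma \ref{lem:comb}, mass is split at the branch points in independent uniform proportions. The frequency of a branch is a polynomial in these proportions. So a linear relation between finitely many branch frequencies has probability $0$ unless it holds identically. Setting the proportions to $0$ or $1$ turns an identical relation into the same relation between the indicators of the sets of infinite lines through those branches.

Almost surely, then, distinct branches have distinct frequencies, and one frequency is the sum of two others only for a branch and its two children. Hence $\mathcal A$ requires an infinite line of descent along which both children are marked at every step. From a given branch, the expected number of such lines of length $n$ is $(2\cdot\frac14)^n\to0$. So $\mathcal A$ has probability $0$. \qed

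\end{document}
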